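\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\wh}{\widehat}
\newcommand{\kb}{{\bar k}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\A}{{\mathbb A}}
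\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[A sharp completion theorem]{A sharp completion theorem for equivariant $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the ordinary completion of the integral equivariant
$K$-groups at the augmentation ideal computes the $K$-groups of the Borel
space. For a linear algebraic group $G$ acting on a smooth proper algebraic
space $X$, we show that it does so over all extensions of the ground field
if and only if every semisimple element of $G$ with a fixed point on $X$
lies in the identity component. In particular, Krishna's completion theorem
holds for all connected groups, which need not be split or reductive.
We deduce this from a necessary and sufficient condition which applies to
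all actions.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
Atiyah and Segal \cite{AS} proved that the equivariant topological
$K$-theory of a compact space, if it is finite over the representation ring,
becomes the $K$-theory of the Borel space after completion at the
augmentation ideal. Algebraic $K$-groups seldom have this finiteness
property, and the algebraic analogue of the theorem is true for some actions
and false for others. The purpose of this paper is to tell the two kinds of
actions apart.

\subsection{The completion problem}
Let $G$ be a linear algebraic group (that is, a smooth affine group scheme)
over a field $k$. Let $R(G)$ be its representation ring, let
$\epsilon: R(G) \to \Z$ be the rank and let $I_G = \Ker(\epsilon)$.
By a \emph{$G$-space} we mean a separated algebraic space of finite type
over $k$ with an action of $G$.

The Borel space $X_G$ of a $G$-space $X$ is the union of
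finite-dimensional approximations $X^i_G = (X \times U_i)/G$
(see \S~\ref{subsection:Borel}). Writing $G(-)$ for the $K$-theory of
coherent sheaves, one sets $G(X_G) = \holim_i G(X^i_G)$ and
$\sG_p(X_G) = \varprojlim_i G_p(X^i_G)$. Pull-back defines a morphism of
pro-$R(G)$-modules
\begin{equation}\label{eqn:beta}
\beta_p: \{G^G_p(X)/I^i_G G^G_p(X)\}_i \longrightarrow \{G_p(X^i_G)\}_i .
\end{equation}
Its limit and the canonical surjection $\tau_p$ form a diagram
\begin{equation}\label{eqn:zigzag}
\wh{G^G_p(X)}_{I_G} \xrightarrow{\ \wh{\beta}_p\ } \sG_p(X_G)
\xleftarrow{\ \tau_p\ } G_p(X_G).
\end{equation}
We write $K$ and $\sK$ for these theories when $X$ is smooth. The completion
problem asks whether the maps \eqref{eqn:zigzag} are bijective. Since
$\Ker(\tau_p) = \varprojlim^1_i G_{p+1}(X^i_G)$, they are bijective for all
$p$ if $\beta_p$ is an isomorphism for all $p$.

\subsection{Earlier work}
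Thomason \cite{Th86} proved a completion theorem with finite coefficients
after inverting the Bott element. For the integral groups, one has the
following result.

\begin{thm}[{Krishna \cite[Theorem~1.2]{Kr}}]\label{thm:Krishna}
If $G$ is connected, split and reductive and $X$ is a smooth projective
$G$-scheme, then the maps \eqref{eqn:zigzag} are bijective for all $p \ge 0$.
\end{thm}

Krishna also showed that $\wh{\beta}_p$ is not surjective for even $p > 0$
when $\G_m$ acts on $\G_m/\mu_2$ over $\C$ \cite[Theorem~1.5]{Kr}.
The proof of Theorem~\ref{thm:Krishna} rests on the Bia{\l}ynicki-Birula
filtration for a split maximal torus. Tabuada and Van den Bergh \cite{TV}
extended the theorem to $\A^1$-invariant localizing invariants, again in the
presence of a split maximal torus and such a filtration.

Most later work replaces the completion of the groups by a derived
completion of the spectrum. Derived completion theorems for $G$-theory are
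due to Carlsson and Joshua \cite{CJ} and, for all $G$-spaces over any field,
to Krishna and Nath \cite[Theorem~1.4]{KN}. Elmanto, Kubrak and Sosnilo
\cite{EKS} proved one for the $K$-theory of singular stacks with nice
stabilizers in characteristic zero. The derived theorem holds for
$\G_m/\mu_2$ as well, so it does not decide the problem above.
Theorem~\ref{thm:Krishna} is recovered from it in \cite{CJ} and \cite{KN},
but the hypotheses on $G$ and $X$ are retained.

\subsection{The main results}
Our first result settles the problem for smooth proper spaces. Let $G^0$
denote the identity component of $G$ and let $\kb$ be an algebraic closure
of $k$.

\begin{thm}\label{thm:Main}
Let $G$ be any linear algebraic group over any field $k$ and let $X$ be a
smooth proper $G$-space. The following are equivalent.
\begin{enumerate}
\item Every semisimple element of $G(\kb)$ which fixes a point of $X(\kb)$
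lies in $G^0(\kb)$.
\item After every extension of $k$, including the trivial one, $\beta_p$ is
an isomorphism for all $p \ge 0$, and hence so are the maps
\[
\wh{K^G_p(X)}_{I_G} \longrightarrow \sK_p(X_G) \longleftarrow K_p(X_G).
\]
\item After extension to $\kb$, the map $\wh{\beta}_p$ is surjective for
some even $p > 0$.
\end{enumerate}
\end{thm}

Condition (1) is automatic for connected groups. We thus remove the words
`split' and `reductive' from Theorem~\ref{thm:Krishna}, weaken `projective'
to `proper', and find the optimal replacement for `connected'.

\begin{cor}\label{cor:Connected}
If $G$ is a connected linear algebraic group over $k$ and $X$ is a smooth
proper $G$-space, then
\[
\wh{K^G_p(X)}_{I_G} \simeq K_p(X_G) \quad \text{for all } p \ge 0.
\]
The same is true if the number of components of $G_{\kb}$ is a power of the
characteristic exponent of $k$. For every other linear algebraic group,
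$\wh{\beta}_p$ fails to be surjective for the action of $G_{\kb}$ on
$\Spec(\kb)$ and all even $p > 0$.
\end{cor}

Neither properness nor smoothness can be omitted, even for $G = \G_m$ (see
\cite[Theorem~1.5]{Kr} and Example~\ref{exm:Singular}).

Our second result applies to every action over a fixed field, one degree at
a time. For an $R(G)$-module $M$ and $f \in R(G)$, we set
\[
M^\flat = (1+I_G)^{-1}M, \qquad
\Theta_f(M) = \{x \in M^\flat : x \text{ has finite order and } fx = 0\}.
\]
An abelian group is called \emph{reduced} if it has no nonzero divisible
subgroup.

\begin{thm}\label{thm:Criterion}
Let $G$ be a linear algebraic group over $k$, let $X$ be any $G$-space and
let $p \ge 0$. Put $M = G^G_{p-1}(X)$, with $M = 0$ if $p = 0$.
\begin{enumerate}
\item The morphism $\beta_p$ is a monomorphism. In particular,
$\wh{\beta}_p$ is injective.
\item The map $\wh{\beta}_p$ is bijective if and only if $\Theta_f(M)$ is
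reduced for every $f \in R(G)$ of nonzero rank.
\item The morphism $\beta_p$ is an isomorphism if and only if $\Theta_f(M)$
has finite exponent for every $f \in R(G)$ of nonzero rank.
\end{enumerate}
\end{thm}

This is what allows us to treat non-split groups. A transfer from a
splitting field controls $K^G_*(X)$ only up to torsion of finite exponent,
and Theorem~\ref{thm:Criterion} shows that such torsion does not obstruct
the completion theorem. It also shows that the passage to $\kb$ in
Theorem~\ref{thm:Main} is needed. Indeed, the groups $K^G_p(k)$ are finitely
generated when $G$ and $k$ are finite, and the condition in (3) then holds.

\subsection{An outline of the paper}
In \S~\ref{section:Review}, we recall what we need about equivariant
$K$-theory and Borel spaces. In \S~\ref{section:Local}, we compute the local
homology of a class of modules over the representation ring of a split
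torus. We show in \S~\ref{section:Torus} that the $G$-groups of torus actions
are in this class and that their local homology is detected on fixed loci.
Theorem~\ref{thm:Criterion} is proved in \S~\ref{section:Criterion}. We prove
the positive part of Theorem~\ref{thm:Main} in \S~\ref{section:Proper}, where
a lift of the class of the diagonal takes the place of the
Bia{\l}ynicki-Birula filtration. The converse and some examples are given in
\S~\ref{section:Fail}.

\section{Review of equivariant $K$-theory}\label{section:Review}
This section sets up the notation and the comparison between an arbitrary
action and an action of a split torus.

\subsection{Notations and conventions}
For a module $M$ and a scalar or ideal $a$, we let $M[a]$ be the submodule
killed by $a$. The letter $\ell$ denotes a prime and
$M[\ell^\infty] = \bigcup_i M[\ell^i]$. We write $\{M_i\}_i$ for the
pro-module defined by an inverse sequence. It is zero if and only if for each
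$i$, some transition map $M_j \to M_i$ is zero.

The spectrum $G^G(X)$ is the $K$-theory of coherent sheaves on the stack
$[X/G]$. If $X$ is smooth, it agrees with the $K$-theory $K^G(X)$ of perfect
complexes, and if $X$ is also quasi-projective, with that of vector bundles.
We use freely the localization sequence, homotopy invariance for torsors
under vector bundles, the projective bundle formula, proper push-forward,
pull-back by maps of finite Tor-dimension, flat base change and the
projection formula. For these, see \cite{Th87}, \cite[\S~1]{Th88} and, in the
generality of stacks, \cite{Khan}.

Let $T$ be a split torus with character group $\wh{T}$, so that
$R(T) = \Z[\wh{T}]$. Stabilizers are taken scheme-theoretically. A closed
subgroup scheme $D$ of $T_{\kb}$ is cut out by characters and is hence
defined over $k$. We put $J_D = \Ker(R(T) \to R(D))$. If $S \subseteq T$ is a
subtorus and $Y$ is a $T$-space, then
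\begin{align}
G^S_0(Y) &\simeq R(S) \otimes_{R(T)} G^T_0(Y), \label{eqn:Restrict}\\
G^T_*(Y^S) &\simeq R(T) \otimes_{R(T/S)} G^{T/S}_*(Y^S). \label{eqn:Trivial}
\end{align}
The first formula follows from localization and homotopy invariance, because
$G^S_0(Y) = G^T_0(Y \times T/S)$ and $T/S$ is the complement of the
coordinate hyperplanes in a representation (see also \cite{Mer}). The second
is the decomposition of sheaves on the closed subspace $Y^S$ into
$S$-weights. Note that $R(T)$ is free over $R(T/S)$.

\subsection{Stratification of torus actions}
We use Thomason's generic slice theorem \cite[Proposition~4.10]{Th86}. It
says that a nonempty reduced $T$-space has a nonempty invariant open subspace
of the form $T/D \times Z$, where $Z$ is an affine scheme with trivial action.

\begin{lem}\label{lem:Strata}
Let $Y$ be a $T$-space and let $a$ be a virtual equivariant vector bundle on
$Y$. There are points $y_1, \dots, y_r \in Y(\kb)$, with stabilizers
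$D_1, \dots, D_r$, such that the following hold.
\begin{enumerate}
\item Every stabilizer in $Y$ is one of the $D_j$, and
$J_{D_1} \cdots J_{D_r}$ kills $G^T_*(Y)$.
\item Suppose that $s_j \in R(T)$ restricts on $D_j$ to the fiber of $a$ at
$y_j$. Then $s_1 \cdots s_r$ kills the kernel and the cokernel of
multiplication by $a$ on $G^T_*(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
By noetherian induction, $Y_{\rm red}$ has a finite filtration by invariant
closed subspaces with successive differences $W_j = T/D_j \times Z_j$. An
equivariant bundle on $W_j$ is a $\wh{D}_j$-graded bundle on $Z_j$. Shrinking
$Z_j$ at each step, we can assume that the bundles defining $a$ have free
graded pieces. Choose $y_j \in W_j(\kb)$. Then $J_{D_j}$ and $a - s_j$ kill
$G^T_*(W_j)$. The localization sequences show that $\prod_j J_{D_j}$ and
$\prod_j (a - s_j)$ kill $G^T_*(Y)$. Both assertions follow.
\end{proof}

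\subsection{Change of groups}\label{subsection:Change}
Fix a closed embedding $G \subseteq GL_n$ and let $T \subseteq GL_n$ be the
diagonal torus. We write
\[
R = R(T), \quad I = I_T, \quad R_0 = R(GL_n), \quad I_0 = I_{GL_n}.
\]
Then $R_0$ is the ring of invariants of the symmetric group in $R$, and $R$
has an $R_0$-basis of $n!$ monomials, one of which is $1$. Given a $G$-space
$X$, let $Y = (GL_n \times X)/G$, so that $[Y/GL_n] = [X/G]$. The space $Y$
is smooth if $X$ is. Homotopy invariance and the projective bundle formula,
applied to the bundle of full flags, give an isomorphism
\begin{equation}\label{eqn:Flag}
G^T_*(Y \times U) \simeq R \otimes_{R_0} G^G_*(X \times U)
\end{equation}
which is natural in the smooth $GL_n$-scheme $U$.

The first part of the next lemma is \cite[Corollary~6.1]{EG}. The lemma
applies in particular to $G = T$.

\begin{lem}\label{lem:Rings}
\begin{enumerate}
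\item The ideal $I_0R(G)$ contains a power of $I_G$.
\item Every $f \in R(G)$ divides the image of an element $f_0 \in R_0$ such
that $\epsilon(f_0)$ is a positive power of $\epsilon(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W = GL_n/G$. By \eqref{eqn:Flag}, we have
$K^T_0(W) = R \otimes_{R_0} R(G)$, and hence $K_0(W) = R(G)/I_0R(G)$ by
\eqref{eqn:Restrict}. As $W$ is smooth and quasi-projective, the classes of
rank zero form a nilpotent ideal of $K_0(W)$. This proves (1).

By Lemma~\ref{lem:Strata}(2), the module $R \otimes_{R_0} (R(G)/(f))$ is
killed by some $s \in R$ with $\epsilon(s) = \epsilon(f)^r$, where $r \ge 1$.
Let $f_0 \in R_0$ be the product of the $n!$ translates of $s$ under the
symmetric group. Then $f_0$ kills $R(G)/(f)$, which proves (2).
\end{proof}

\subsection{Borel spaces}\label{subsection:Borel}
Let $U_i$ be the scheme of $n \times ni$ matrices of rank $n$. The group
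$GL_n$ acts freely on it from the left, and we embed $U_i$ in $U_{i+1}$ by
adding zero columns. Set $X^i_G = (X \times U_i)/G$. The group
$G_p(X^i_G) = G^G_p(X \times U_i)$ is a module over $K_0$ of the Grassmannian
$U_i/GL_n$. It is therefore killed by a power of $I_0$, and hence by a power
of $I_G$. So the projections $X \times U_i \to X$ define the morphism
\eqref{eqn:beta}.

The $U_i$ form an admissible gadget in the sense of
\cite[Definition~3.1]{Kr}. For smooth quasi-projective $X$, the diagram
\eqref{eqn:zigzag} is thus the one studied in \cite{Kr}, and the pro-group
$\{K_p(X^i_G)\}_i$ is independent of the gadget \cite[Theorem~4.3]{Kr}. We
shall not need such independence, since our proofs apply to every choice of
the embedding $G \subseteq GL_n$.

\section{Local homology of stratified modules}\label{section:Local}
This section is purely algebraic. We work with modules over $R = R(T)$, which
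are not assumed to be finitely generated.

\subsection{Stratified modules}
A \emph{type} is a pair $(S, \zeta)$, where $S \subseteq T$ is a subtorus,
possibly trivial, and $\zeta: \wh{T/S} \to \C^\times$ is a homomorphism of
finite order. If $m$ is the order, we write $\Z[\zeta]$ for the ring generated
by the $m$-th roots of unity. Then $\zeta$ extends to a surjection
$R(T/S) \to \Z[\zeta]$, whose kernel we denote by $\fp_\zeta$.

\begin{defn}
An $R$-module is \emph{of type} $(S, \zeta)$ if it has the form
$Q = R \otimes_{R(T/S)} N$ for a $\Z[\zeta]$-module $N$. An $R$-module is
\emph{stratified} if it has a finite filtration in which each successive
quotient is of some type.
\end{defn}

A splitting $T \simeq T/S \times S$ identifies $R/\fp_\zeta R$ with
$\Z[\zeta] \otimes_\Z R(S)$ and $Q$ with $N \otimes_\Z R(S)$. Given a basis
$t_1, \dots, t_d$ of $\wh{S}$, we write $x$ for the set of variables
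$x_j = 1 - t_j$. Thus $R(S)/I^i_S = \Z[x]/(x)^i$.

\begin{lem}\label{lem:Finite}
Let $N$ be an $R(T/S)$-module which is killed by a finite product of ideals
$J_D \subset R(T/S)$, where the $D \subseteq T/S$ are finite subgroup schemes.
Then $R \otimes_{R(T/S)} N$ is stratified.
\end{lem}
\begin{proof}
The ring $R(D)$ is the group ring of a finite abelian group, so its elements
are separated by complex characters. Hence $J_D$ is an intersection of
finitely many ideals $\fp_\zeta$. It follows that $N$ is killed by a product
$\fp_{\zeta_1} \cdots \fp_{\zeta_r}$. We filter $N$ by the submodules
$\fp_{\zeta_1} \cdots \fp_{\zeta_j}N$ and tensor with $R$.
\end{proof}

\begin{lem}\label{lem:Euler}
Let $Q = R \otimes_{R(T/S)} N$ for an $R(T/S)$-module $N$, and let
$\chi \in \wh{T}$ be nontrivial on $S$. Then $1 - \chi$ is injective on $Q$.
If $Q$ is of type $(S, \zeta)$, then $Q/(1-\chi)Q$ is stratified.
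\end{lem}
\begin{proof}
The module $Q$ is graded by $\wh{S}$, and multiplication by $\chi$ is a
bijection which shifts degrees by an element of infinite order. It therefore
fixes no nonzero element.

Let $S'$ be the largest subtorus of $S \cap \Ker(\chi)$. Then
$Q/(1-\chi)Q = R \otimes_{R(T/S')} N'$, where $N'$ is the cokernel of
$1-\chi$ on $R(T/S') \otimes_{R(T/S)} N$. The subgroup of $\wh{T/S'}$
generated by $\chi$ and $\Ker(\zeta)$ has finite index and acts trivially on
$N'$. So Lemma~\ref{lem:Finite} applies to $N'$.
\end{proof}

\begin{lem}\label{lem:Content}
Let $S$ be a split torus, let $A$ be an abelian group and let $f \in R(S)$
have nonzero rank. Then $(A \otimes_\Z R(S))[f]$ is killed by $\epsilon(f)$.
\end{lem}
\begin{proof}
Write $f = cf'$, where $c$ is the greatest common divisor of the coefficients
of $f$. Then $c$ divides $\epsilon(f)$. As $f'$ is nonzero in each of the
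domains $R(S)/(\ell)$, the group $R(S)/(f')$ is torsion-free. Hence $f'$ is
injective on $A \otimes_\Z R(S)$, and the kernel of $f$ is that of $c$.
\end{proof}

\subsection{Local homology}\label{subsection:Local}
For an $R$-module $M$, we consider the pro-modules
\[
\bH_a(M) = \{\Tor^R_a(M, R/I^i)\}_i, \qquad \bV_\ell(M) = \{M[\ell^i]\}_i,
\]
where the transition maps of the latter are multiplication by $\ell$. The
$\bH_a$ are the pro-versions of the local homology functors of Greenlees and
May \cite{GM}. They take short exact sequences to long exact sequences.

\begin{lem}\label{lem:Homology}
Let $Q = R \otimes_{R(T/S)} N$ be of type $(S, \zeta)$, where $\zeta$ has
order $m$. Then $\bH_a(Q) = 0$ for $a \ge 2$. If $m = \ell^e$ with $e \ge 1$,
then
\[
\bH_1(Q) \simeq \{N[\ell^i] \otimes_\Z R(S)/I^i_S\}_i,
\]
with the transition maps of $\bV_\ell(N)$ on the first factor. For all other
$m$, we have $\bH_1(Q) = 0$.
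\end{lem}
\begin{proof}
Let $\bar{R} = R/\fp_\zeta R$. The Artin-Rees lemma gives
$\bH_a(\bar{R}) = 0$ for $a > 0$. The change of rings spectral sequence then
shows that $\bH_a(Q) \simeq \{\Tor^{\bar{R}}_a(Q, \bar{R}/I^i\bar{R})\}_i$.

The ideal $I\bar{R}$ is generated by $I_S$ and $1 - \omega$, where $\omega$ is
a primitive $m$-th root of unity. Put $c = 0$ if $m = 1$, put $c = \ell$ if
$m = \ell^e > 1$, and put $c = 1$ otherwise. The ideals $(1-\omega)$ and
$(c)$ of $\Z[\zeta]$ have the same radical. So the powers of $I\bar{R}$ are
cofinal with the ideals $c^i\bar{R} + I^i_S\bar{R}$. Since $R(S)$ and
$R(S)/I^i_S$ are free abelian groups, we get
\[
\bH_a(Q) \simeq
\{\Tor^{\Z[\zeta]}_a(N, \Z[\zeta]/(c^i)) \otimes_\Z R(S)/I^i_S\}_i .
\]
The lemma follows from this formula.
\end{proof}

Parts (2) and (3) of Theorem~\ref{thm:Criterion} will be proved together. For
this purpose, we fix one of the following two conventions until the end of
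\S~\ref{section:Criterion}.
\begin{enumerate}
\item[(L)] $\Lambda$ is the functor $\varprojlim$ on pro-modules, and
\emph{small} means reduced.
\item[(P)] $\Lambda$ is the identity functor on pro-modules, and \emph{small}
means of finite exponent.
\end{enumerate}
In both cases, $\Lambda$ is left exact. Smallness passes to subgroups, to
finite direct sums and to products of copies of one group. For an abelian
group $A$, we have
\begin{equation}\label{eqn:Small}
\Lambda\bV_\ell(A) = 0 \iff A[\ell^\infty] \text{ is small}.
\end{equation}
This is immediate in case (P). In case (L), it holds because
$\varprojlim \bV_\ell(A) = \Hom(\Q_\ell/\Z_\ell, A)$.

We also note that
\begin{equation}\label{eqn:Primes}
\Theta_f(M)[\ell^\infty] = 0 \quad \text{if } \ell \nmid \epsilon(f),
\end{equation}
since the ideal $(f, \ell)$ then meets $1 + I$. So for $f \notin I$, the group
$\Theta_f(M)$ is small if and only if each of its primary components is small.

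\begin{prop}\label{prop:Type}
Let $Q$ be of type $(S, \zeta)$. Then $\Lambda\bH_1(Q) = 0$ if and only if
$\Theta_f(Q)$ is small for all $f \in R \setminus I$.
\end{prop}
\begin{proof}
Write $Q = N \otimes_\Z R(S)$ and let $m$ be the order of $\zeta$. If $m = 1$,
both conditions hold by Lemmas~\ref{lem:Homology} and~\ref{lem:Content}.

Let $m > 1$ and choose $\chi \in \wh{T/S}$ such that $\zeta(\chi)$ has order
$m$. Then $Q$ is killed by $\phi = \Phi_m(\chi)$, where $\Phi_m$ is the
cyclotomic polynomial. If $m$ is not a prime power, then $\epsilon(\phi) = 1$.
Hence $Q^\flat = 0$, and again both conditions hold.

Suppose finally that $m = \ell^e > 1$. We show that each condition is
equivalent to the smallness of $A = N[\ell^\infty]$. By
Lemma~\ref{lem:Homology}, $\bH_1(Q)$ vanishes if and only if $\bV_\ell(N)$
does, and its limit is $(\varprojlim \bV_\ell(N))[[x]]$. Together with
\eqref{eqn:Small}, this deals with the first condition.

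We now have $\epsilon(\phi) = \ell$. The group $\Theta_\phi(Q)$ is the whole
torsion subgroup of $Q^\flat$, so it contains every $\Theta_f(Q)$. By
\eqref{eqn:Primes}, it equals $(A \otimes_\Z R(S))^\flat$. Expansion in power
series embeds $A \otimes_\Z R(S)$ in $A[[x]]$. The ring $R$ acts on $A[[x]]$
through the local ring $\Z_\ell[\zeta][[x]]$, and $I$ maps into the maximal
ideal. Hence $1 + I$ acts bijectively on $A[[x]]$, and we get inclusions
\[
A \subseteq \Theta_\phi(Q) \subseteq A[[x]].
\]
Thus $\Theta_\phi(Q)$ is small if and only if $A$ is.
\end{proof}

\section{Equivariant $G$-theory of torus actions}\label{section:Torus}
Our goal here is to extend Proposition~\ref{prop:Type} to the module
$M = G^T_p(Y)$, where $Y$ is any $T$-space and $p \ge 0$. For a subtorus $S$,
we put $M(S) = G^T_p(Y^S)$.

\subsection{The filtration by fixed loci}
The following is a $G$-theoretic counterpart of the filtration by dimension
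of stabilizers, studied for regular spaces by Vezzosi and Vistoli \cite{VV}.

\begin{prop}\label{prop:Structure}
Let $S \subseteq T$ be a subtorus.
\begin{enumerate}
\item The sequence $0 \to M(S) \to M \to G^T_p(Y \setminus Y^S) \to 0$ is
exact.
\item Its last term is killed by a finite product $g$ of elements $1 - \chi$,
where the characters $\chi$ are nontrivial on $S$.
\item All three terms are stratified.
\end{enumerate}
\end{prop}
\begin{proof}
A stabilizer $D$ in $Y \setminus Y^S$ does not contain $S$, so some character
is trivial on $D$ and nontrivial on $S$. By Lemma~\ref{lem:Strata}(1), a
product $g$ as in (2) kills $G^T_*(Y \setminus Y^S)$. On the other hand, $g$
is injective on $G^T_*(Y^S)$ by \eqref{eqn:Trivial} and
Lemma~\ref{lem:Euler}. The boundary maps in the localization sequence are
$R$-linear, and so they vanish. This proves (1) and (2).

For (3), it is enough to show that $G^T_p(Y)$ is stratified for every
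$T$-space $Y$. Only finitely many tori occur as the largest subtorus of a
stabilizer in $Y$. We use induction on their number, which is zero if
$Y = \emptyset$. Let $S$ be one of them of maximal dimension. Then $T/S$ acts
on $Y^S$ with finite stabilizers. So $M(S)$ is stratified by
\eqref{eqn:Trivial} and Lemmas~\ref{lem:Strata}(1) and~\ref{lem:Finite}.
Fewer tori occur for $Y \setminus Y^S$, and we conclude by (1).
\end{proof}

\subsection{Detection on fixed loci}
For a type $(S, \zeta)$, set
\[
M(S, \zeta) = M(S)[\fp_\zeta] =
R \otimes_{R(T/S)} \big(G^{T/S}_p(Y^S)[\fp_\zeta]\big).
\]
This is a submodule of $M$ of type $(S, \zeta)$.

Let $\sC$ be the class of $R$-modules on which $\bH_a$ vanishes for all
$a \ge 2$. It is closed under extensions and contains the kernel of any
surjection between two of its members. By Lemma~\ref{lem:Homology}, it
contains all stratified modules.

\begin{prop}\label{prop:Detect}
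Let $F$ be an $R$-linear functor from $R$-modules to an $R$-linear abelian
category. Assume that $F$ is left exact on short exact sequences whose three
terms are in $\sC$. Then an element $f \in R$ acts as a monomorphism on $F(M)$
if and only if it does so on $F(M(S, \zeta))$ for every type $(S, \zeta)$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:Structure}, $F(M(S))$ is a subobject of $F(M)$. We
first claim that the natural map gives an identification
\begin{equation}\label{eqn:Socle}
F(M(S, \zeta)) = F(M(S))[\fp_\zeta].
\end{equation}
Choose generators $u_1, \dots, u_r$ of $\fp_\zeta$. Let
$C^0 \to \cdots \to C^r$ be their Koszul complex on $M(S)$, with cocycles
$Z^j$, coboundaries $B^j$ and cohomology $H^j$. The $C^j$ are finite sums of
copies of $M(S)$, so they are in $\sC$. By \eqref{eqn:Trivial}, the complex is
obtained by the flat extension $R(T/S) \to R$ from a Koszul complex whose
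cohomology is killed by $\fp_\zeta$. So the $H^j$ are of type $(S, \zeta)$ and
are in $\sC$ as well. Starting from $Z^r = C^r$ and using the exact sequences
\[
0 \to B^j \to Z^j \to H^j \to 0, \qquad
0 \to Z^{j-1} \to C^{j-1} \to B^j \to 0,
\]
we see by descending induction that all $B^j$ and $Z^j$ are in $\sC$. It
follows that $F(Z^0)$ is the kernel of $F(C^0) \to F(B^1)$, and that the maps
$F(B^1) \to F(Z^1) \to F(C^1)$ are monomorphisms. Hence $F(Z^0)$ is the kernel
of $(u_1, \dots, u_r): F(M(S)) \to F(M(S))^{\oplus r}$. This is
\eqref{eqn:Socle}.

In particular, $F(M(S, \zeta))$ is a subobject of $F(M)$, which proves one
implication. For the other, suppose that $P = F(M)[f]$ is nonzero. Choose a
filtration $0 = M_0 \subseteq \cdots \subseteq M_s = M$ in which each quotient
is of some type. The $F(M_j)$ form a filtration of $F(M)$. Let $j$ be the
least index such that $P' = P \cap F(M_j)$ is nonzero, and let
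$Q = M_j/M_{j-1}$ be of type $(S, \zeta)$. Then $P'$ embeds in $F(Q)$. In
particular, $P'$ is killed by $\fp_\zeta$.

Let $g$ be as in Proposition~\ref{prop:Structure}(2) for this $S$. By
Lemma~\ref{lem:Euler}, each factor $1 - \chi$ of $g$ acts as a monomorphism on
$F(Q)$. Hence $gP'$ is a nonzero subobject of $P'$. Multiplication by $g$ on
$M$ factors through $M(S)$, so $gP' \subseteq F(M(S))$. It now follows from
\eqref{eqn:Socle} that $gP' \subseteq F(M(S, \zeta))$. Since $f$ kills $gP'$,
it is not a monomorphism on $F(M(S, \zeta))$.
\end{proof}

\begin{cor}\label{cor:Torus}
Let $M = G^T_p(Y)$ for a $T$-space $Y$. Then $\bH_a(M) = 0$ for $a \ge 2$.
Moreover, $\Lambda\bH_1(M) = 0$ if and only if $\Theta_f(M)$ is small for all
$f \in R \setminus I$.
\end{cor}
\begin{proof}
The first assertion holds because $M$ is stratified. The functor
$F = \Lambda\bH_1$ satisfies the hypothesis of Proposition~\ref{prop:Detect}.
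Taking $f = 0$, we see that $\Lambda\bH_1(M)$ vanishes if and only if all
$\Lambda\bH_1(M(S, \zeta))$ vanish.

For each $\ell$, the functor $F = \Lambda\bV_\ell((-)^\flat)$ is left exact,
and the kernel of $f$ on it is $\Lambda\bV_\ell(\Theta_f(-))$. Let
$f \notin I$. By Proposition~\ref{prop:Detect}, \eqref{eqn:Small} and
\eqref{eqn:Primes}, the group $\Theta_f(M)$ is small if and only if all
$\Theta_f(M(S, \zeta))$ are small. We now apply Proposition~\ref{prop:Type} to
the modules $M(S, \zeta)$.
\end{proof}

\section{The completion criterion}\label{section:Criterion}
In this section, we identify the cokernel of $\beta_p$ for the torus
$T \subseteq GL_n$ and deduce Theorem~\ref{thm:Criterion}. The K\"unneth
formula in the next proof is a case of the formula for $T$-linear schemes in
\cite{JK}, which was applied to completion theorems in \cite{CJ}. We include
the argument.

\begin{prop}\label{prop:Sequence}
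For every $T$-space $Y$ and $p \ge 0$, there is an exact sequence of
pro-$R$-modules
\[
0 \to \bH_0(G^T_p(Y)) \xrightarrow{\beta_p} \{G^T_p(Y \times U_i)\}_i \to
\bH_1(G^T_{p-1}(Y)) \to 0.
\]
\end{prop}
\begin{proof}
For a $T$-scheme $U$, the external product gives a map of spectra
\begin{equation}\label{eqn:Kunneth}
G^T(Y) \wedge_{K^T(k)} G^T(U) \to G^T(Y \times U),
\end{equation}
compatible with the localization sequences in $U$. It is an equivalence when
$U$ is a representation, by homotopy invariance. Removing coordinate
hyperplanes one at a time, we see that it is an equivalence for
$U = T \times \A^m$, with $T$ acting on the first factor by translation. Let
$B \subseteq GL_n$ be the group of lower triangular matrices. The quotient
$F_i = U_i/B$ is the variety of flags of subspaces of dimensions
$1, \dots, n$ in $k^{ni}$. The $B$-torsor $U_i \to F_i$ has a section over each
Schubert cell, given by the echelon form. So $U_i$ has a stratification by
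$T$-schemes of the form $T \times \A^m$, and \eqref{eqn:Kunneth} is an
equivalence for $U = U_i$.

Since $U_i$ is open in a representation, we have
$K_0(F_i) = K^T_0(U_i) = R/\fa_i$ for an ideal $\fa_i$. This ideal contains a
power of $I$, because $F_i$ is smooth and projective. Let $t_1, \dots, t_n$ be
the standard characters of $T$. The matrices whose $j$-th row is supported in
the $j$-th block of $i$ columns, for every $j$, form a $T$-invariant subscheme
of $U_i$ with quotient $(\P^{i-1})^n$. Restricting to it, we get
$\fa_i \subseteq ((1-t_1)^i, \dots, (1-t_n)^i) \subseteq I^i$. Thus the
$\fa_i$ are cofinal with the powers of $I$.

By the projective bundle formula, $R/\fa_i$ is a free abelian group and
$K^T_*(U_i) = K_*(k) \otimes_\Z R/\fa_i$. A free $R$-resolution of $R/\fa_i$
therefore gives, after tensoring with $K_*(k)$, a free resolution of
$K^T_*(U_i)$ over $K^T_*(k) = K_*(k) \otimes_\Z R$. The Tor spectral sequence
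\cite[Theorem~IV.4.1]{EKMM} for the left side of \eqref{eqn:Kunneth} thus
takes the form
\[
E^2_{a,b} = \Tor^R_a(G^T_b(Y), R/\fa_i) \ \Longrightarrow \
G^T_{a+b}(Y \times U_i).
\]
It is natural in $i$, and its edge map from the column $a = 0$ is induced by
pull-back. As $i$ varies, we obtain a first quadrant spectral sequence of
pro-modules with $E^2_{a,b} = \bH_a(G^T_b(Y))$. Only the columns $a = 0, 1$
can be nonzero, by Corollary~\ref{cor:Torus}. This gives the exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
Let $Y = (GL_n \times X)/G$. By Lemma~\ref{lem:Rings}(1), we can use the
powers of $I_0$ to define the source of $\beta_p$, both for $(G, X)$ and for
$(T, Y)$. It follows from \eqref{eqn:Flag} that
\begin{equation}\label{eqn:Copies}
\beta_p(T, Y) \simeq R \otimes_{R_0} \beta_p(G, X) \simeq
\beta_p(G, X)^{\oplus n!}.
\end{equation}
Part (1) now follows from Proposition~\ref{prop:Sequence}.

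Let $M' = G^T_{p-1}(Y) = R \otimes_{R_0} M$. The first term of the sequence in
Proposition~\ref{prop:Sequence} has surjective transition maps. So the
sequence remains exact after applying $\Lambda$, under either convention. By
\eqref{eqn:Copies} and Corollary~\ref{cor:Torus}, the morphism
$\Lambda\beta_p(G, X)$ is an isomorphism if and only if $\Theta_f(M')$ is
small for all $f \in R \setminus I$.

It remains to express this condition in terms of $M$. By
Lemma~\ref{lem:Rings}(2), every element of $1 + I_G$ divides the image of an
element of $1 + I_0$. Hence $M^\flat = (1+I_0)^{-1}M$. By the same lemma, for
every $f \in R(G) \setminus I_G$ there is $f_0 \in R_0 \setminus I_0$ with
$\Theta_f(M) \subseteq \Theta_{f_0}(M)$. So the smallness of all the groups
$\Theta_f(M)$ with $f \notin I_G$ can be tested on the underlying
$R_0$-module, using only $f \in R_0 \setminus I_0$. The same applies to the
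$R$-module $M'$. Since $M' \simeq M^{\oplus n!}$ over $R_0$, the conditions
for $M$ and $M'$ are equivalent. Convention (L) now gives (2), and convention
(P) gives (3).
\end{proof}

\begin{remk}\label{remk:Countable}
If $k$ is countable and $p \ge 1$, the condition in
Theorem~\ref{thm:Criterion}(3) is equivalent to the bijectivity of both
$\wh{\beta}_p$ and $\tau_{p-1}$. Indeed, these maps are bijective precisely
when $\varprojlim$ and $\varprojlim^1$ vanish on the cokernel of $\beta_p$.
That cokernel is a sequence of countable groups. For such a sequence, the
vanishing of $\varprojlim^1$ implies the Mittag-Leffler condition \cite{Gray},
and a Mittag-Leffler sequence with zero limit is zero as a pro-group.
\end{remk}

\section{Completion theorem for smooth proper spaces}\label{section:Proper}
We now verify the condition of Theorem~\ref{thm:Criterion}(3) for smooth
proper spaces. We begin with split tori.

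\subsection{Lifting the diagonal}
We let the class of the diagonal act as a correspondence. This is a familiar
device (see, for instance, \cite{ES}). What we use here is that this class
can always be made equivariant for two independent copies of the torus.

\begin{prop}\label{prop:Diagonal}
Let $S$ be a split torus and let $X$ be a smooth proper $S$-space. Then the
multiplication map
\[
\mu: R(S) \otimes_\Z K^S_p(X) \to K^S_p(X)
\]
has a section which is $R(S)$-linear for the action on the first tensor
factor. In particular, $K^S_p(X)[f]$ is killed by $\epsilon(f)$ for every
$f \in R(S)$ of nonzero rank.
\end{prop}
\begin{proof}
Let $S \times S$ act on $X \times X$ factor by factor, and let $S_\Delta$ be
the diagonal subtorus. By \eqref{eqn:Restrict}, the class
$[\sO_\Delta] \in K^{S_\Delta}_0(X \times X)$ of the diagonal is the
restriction of a class $\delta \in K^{S \times S}_0(X \times X)$.

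The first projections of $X \times X$ and $S \times S$ give a pull-back
$p^*_1: K^S_p(X) \to K^{S \times S}_p(X \times X)$. The second projection
$p_2: X \times X \to X$ is proper. It is $(S \times S)$-equivariant if the
first copy of $S$ acts trivially on the target. Using \eqref{eqn:Trivial}, we
define
\[
\sigma(\alpha) = p_{2*}(\delta \cdot p^*_1\alpha) \in K^{S \times S}_p(X) =
R(S) \otimes_\Z K^S_p(X).
\]
The map $\sigma$ is linear over the representation ring of the first copy of
$S$. The map $\mu$ is the restriction to $S_\Delta$, which commutes with
pull-back, products and push-forward. Hence
\[
\mu\sigma(\alpha) = p_{2*}([\sO_\Delta] \cdot p^*_1\alpha) = \alpha .
\]
The last assertion follows from Lemma~\ref{lem:Content}.
\end{proof}

\subsection{The general case}\label{subsection:General}
Let $\Gamma = G/G^0$ and let $c$ be the characteristic exponent of $k$. The
image in $\Gamma(\kb)$ of a semisimple element has order prime to $c$, and the
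image of a unipotent element has order a power of $c$. By the Jordan
decomposition in the stabilizers, condition (1) of Theorem~\ref{thm:Main} is
therefore equivalent to the following.
\begin{enumerate}
\item[$(*)$] If the order of a component $\gamma \in \Gamma(\kb)$ is not a
power of $c$, then the space $\{(g, x) \in \gamma \times X_{\kb} : gx = x\}$
is empty.
\end{enumerate}
In this form, the condition is clearly preserved by field extensions.

\begin{prop}\label{prop:Transfer}
Let $X$ be a smooth $G$-space which satisfies $(*)$. Then there are a finite
extension $k'/k$ and a split maximal torus $S \subseteq G_{k'}$ such that the
kernel of $K^G_*(X) \to K^S_*(X_{k'})$ is killed by an integer $d \ge 1$.
\end{prop}
\begin{proof}
By the projection formula, the kernel of the base change to a finite
extension $k'$ is killed by $[k':k]$. We can thus replace $k$ by any finite
extension, separable or not. In this way, we can assume that $G^0$ has a Borel
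subgroup $B = S \ltimes B^u$, where $S$ is a split maximal torus and $B^u$ has
a filtration by normal subgroups of $B$ with quotients $\G_a$.

Over $\kb$, the projective variety $G^0/B$ is the flag variety of a reductive
group. Hence $R\Gamma(G^0/B, \sO) = k$. As in \cite[Theorem~1.13]{Th88}, the
projection formula shows that
\[
K^{G^0}_*(X) \to K^{G^0}_*(X \times G^0/B) = K^B_*(X)
\]
is split injective, and homotopy invariance shows that
$K^B_*(X) \simeq K^S_*(X)$.

It remains to bound the kernel of $K^G_*(X) \to K^{G^0}_*(X)$. The projection
formula for the finite \'etale map $[X/G^0] \to [X/G]$ shows that this kernel
is killed by $a = [\sO(\Gamma)] \in R(G)$. We regard $a$ as a $T$-equivariant
bundle on $Y = (GL_n \times X)/G$. Let $D \subseteq T$ be the stabilizer of a
point $y \in Y(\kb)$. Over $\kb$, the group $D$ is conjugate in $GL_n$ to a
subgroup of a stabilizer $G_x$, and it acts on the fiber of $a$ at $y$ through
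the resulting homomorphism $D \to G_x \to \Gamma$. The elements of $D(\kb)$
are semisimple, so they map to the identity by our hypothesis. As $\Gamma$ is
\'etale, the homomorphism is trivial.

We can therefore apply Lemma~\ref{lem:Strata}(2) with every $s_j$ equal to the
integer $|\Gamma(\kb)|$. It shows that a power of this integer kills
$K^T_*(Y)[a]$. Since $K^G_*(X)$ embeds in $K^T_*(Y)$ by \eqref{eqn:Flag}, the
proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, $(1) \Rightarrow (2) \Rightarrow (3)$]
Assume (1). As this is preserved by field extensions, it is enough to prove
the assertion of (2) over $k$ itself. Let $k'$, $S$ and $d$ be as in
Proposition~\ref{prop:Transfer}, and let $f \in R(G)$ have nonzero rank. By
Proposition~\ref{prop:Diagonal}, the image of $K^G_*(X)[f]$ in
$K^S_*(X_{k'})$ is killed by $\epsilon(f)$. So $d\,\epsilon(f)$ kills
$K^G_*(X)[f]$. Since localization is exact, it also kills
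$\Theta_f(K^G_*(X))$. By Theorem~\ref{thm:Criterion}(3), every $\beta_p$ is an
isomorphism.

Passing to the limit, we see that every $\wh{\beta}_p$ is bijective. The source
of $\beta_{p+1}$ has surjective transition maps, so
$\varprojlim^1_i K_{p+1}(X^i_G) = 0$. Hence $\tau_p$ is bijective by the Milnor
exact sequence. This proves (2), and (3) is a special case of (2).
\end{proof}

\begin{remk}
Properness was used only through the last assertion of
Proposition~\ref{prop:Diagonal}. That assertion also holds for smooth
$S$-filtrable schemes, for which $K^S_*(X) \simeq R(S) \otimes_\Z K_*(X^S)$ by
\cite[Theorem~5.2]{Kr}. So the implication $(1) \Rightarrow (2)$ holds for
smooth quasi-projective $G$-schemes which become filtrable for a maximal torus
over $\kb$. This extends \cite[Theorem~8.7]{Kr}.
\end{remk}

\section{Failure of the completion theorem}\label{section:Fail}
In this section, we finish the proof of Theorem~\ref{thm:Main} and show that
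its hypotheses are needed. The main tool is the following lemma.

\begin{lem}\label{lem:Fail}
Let $k$ be algebraically closed and let $X$ be a $G$-space. Let $x \in X(k)$
be a smooth point which is fixed by a subgroup $C \simeq \mu_{\ell^e}$ of $G$,
where $\ell \neq \operatorname{char}(k)$. Suppose that $v \in G^G_0(X)$ is
killed by some $f \in R(G)$ of nonzero rank and that its fiber
$v_x \in R(C)$ is nonzero. Then $\wh{\beta}_p$ is not surjective for any even
$p > 0$.
\end{lem}
\begin{proof}
The group $K_{p-1}(k)$ has a subgroup $A \simeq \Q_\ell/\Z_\ell$. For $p = 2$,
this consists of roots of unity. In general, its existence is a theorem of
Quillen and Suslin (see \cite[\S~VI.1]{Weibel}). Let $M = G^G_{p-1}(X)$. The
image of $v \cdot A$ in $M^\flat$ is a divisible subgroup of $\Theta_f(M)$. By
Theorem~\ref{thm:Criterion}(2), it suffices to show that this image is
nonzero.

Restriction to the smooth locus of $X$ and then to $x$ gives an $R(G)$-linear
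map $M \to K^C_{p-1}(k) = R(C) \otimes_\Z K_{p-1}(k)$. It takes $v \cdot A$
onto $v_x \otimes A$, which is nonzero since $R(C)$ is a free abelian group
and $A$ is divisible. The ring $R(C) \otimes_\Z \Z_\ell$ is local and $I_C$
lies in its maximal ideal. Hence $1 + I_G$ acts bijectively on
$R(C) \otimes_\Z A$. It follows that $v \cdot A$ does not vanish in $M^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, $(3) \Rightarrow (1)$]
We can assume that $k = \kb$. Suppose that a semisimple element
$g \notin G^0(k)$ fixes a point $x$. The closure of the group generated by $g$
is a smooth diagonalizable group. It is thus the product of a torus and a
finite abelian group whose order is invertible in $k$. The torus lies in
$G^0$. So this closure has a subgroup $C \simeq \mu_{\ell^e}$, with
$\ell \neq \operatorname{char}(k)$, which is not contained in $G^0$. The group
$C$ fixes $x$.

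Let $f = [\sO(\Gamma)] \in R(G)$ be the class of the regular representation of
$\Gamma$. Then $f^2 = |\Gamma|f$, so $f$ kills
$v = (|\Gamma| - f)[\sO_X]$. The diagonalizable group $C$ acts nontrivially on
$\sO(\Gamma)$, and hence $v_x \neq 0$ in $R(C)$. By Lemma~\ref{lem:Fail},
condition (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Connected}]
If $|\Gamma(\kb)|$ is a power of the characteristic exponent, then condition
$(*)$ of \S~\ref{subsection:General} holds for every $X$. Otherwise, it fails
for $X = \Spec(k)$. We now apply Theorem~\ref{thm:Main}.
\end{proof}

The next result shows that the failure found in \cite[Theorem~1.5]{Kr} for
$\G_m/\mu_2$ occurs for all non-free actions with finite stabilizers on smooth
complex varieties.

\begin{cor}
Let $k$ be algebraically closed of characteristic zero. Let $X$ be a smooth
$G$-space whose stabilizers are finite and not all trivial. Then
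$\wh{\beta}_p$ is not surjective for any even $p > 0$.
\end{cor}
\begin{proof}
By \eqref{eqn:Copies}, we can replace $(G, X)$ by $(T, Y)$, which again has
finite stabilizers. A subgroup of prime order in a stabilizer $G_x$ is
conjugate in $GL_n$ to a subgroup $C \subseteq T$, and $C$ fixes a point of
$Y$. Choose $\chi \in \wh{T}$ nontrivial on $C$. By Lemma~\ref{lem:Strata}(1),
there are $m, r \ge 1$ such that $(1 - \chi^m)^r$ kills $K^T_0(Y)$. As the ring
$R(C)$ has no nonzero nilpotents, Lemma~\ref{lem:Fail} applies to
$v = (1-\chi)^r[\sO_Y]$ and $f = (1 + \chi + \cdots + \chi^{m-1})^r$.
\end{proof}

\begin{exm}\label{exm:Singular}
Corollary~\ref{cor:Connected} does not extend to the $G$-theory of singular
projective schemes. Let $k = \C$ and let $G = \G_m$ act on
$\P^1 \times \P^1$ by $t \cdot (z, w) = (t^2z, t^2w)$. Let $X$ be the union of
the two curves $X_\pm = \{w = \pm z\}$, which meet at $P = (0,0)$ and
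$P' = (\infty, \infty)$. On each curve, $z$ is a semi-invariant rational
function with divisor $P - P'$. This gives the relations
\[
[\sO_{X_\pm}] - [\sO_P] = \chi \cdot ([\sO_{X_\pm}] - [\sO_{P'}])
\]
in $G^G_0(X)$, where $\chi \in \{t^2, t^{-2}\}$ is the weight of $z$. So
$1 - t^2$ kills $[\sO_{X_+}] - [\sO_{X_-}]$. The class
$v = (1-t)([\sO_{X_+}] - [\sO_{X_-}])$ is thus killed by $1 + t$, and its fiber
at the point $(1,1)$ is $1 - t \neq 0$ in $R(\mu_2)$. By Lemma~\ref{lem:Fail},
$\wh{\beta}_p$ is not surjective for any even $p > 0$.
\end{exm}

\begin{exm}
The conditions in parts (2) and (3) of Theorem~\ref{thm:Criterion} are
different. Let $k = \Q$, $G = \mu_2$ and $X = \Spec(\Q)$, so that
$M = K^G_2(X) = K_2(\Q) \otimes_\Z \Z[t]/(t^2-1)$. By Tate's computation (see
\cite[\S~III.6]{Weibel}), $K_2(\Q)$ is the direct sum of $\Z/2$ and the groups
${\mathbb F}^\times_q$ for the odd primes $q$. Hence $M^\flat$ is a direct sum
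of finite groups and is reduced. But $\Theta_{1+t}(M)$ contains
$K_2(\Q)[2^\infty] \otimes (1-t)$, which has infinite exponent. Thus
$\wh{\beta}_3$ is bijective, while $\beta_3$ is not an isomorphism. By
Remark~\ref{remk:Countable}, the map $\tau_2: K_2(X_G) \to \sK_2(X_G)$ is not
injective.
\end{exm}

\end{document}
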